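\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Ham}{\mathcal H}
\newcommand{\Hamt}{\widetilde{\mathcal H}}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Res}{\mathscr R}
\newcommand{\Con}{\mathscr C}
\newcommand{\W}{\dot{\mathscr W}^{1,2}}
\newcommand{\Wc}{\dot{\mathscr W}^{\mathrm c}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\ubar}{\overline u}
\newcommand{\gap}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\en}[1]{\|#1\|_{\ell^2_\Upsilon}}
\newcommand{\as}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

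\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Zero Temperature Limit for Point Defects]{A Short Proof of the Zero Temperature Limit for Point Defects in Tight Binding Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortner and Thomas proved that a stable point defect in a tight binding insulator at zero Fermi-temperature is approximated exponentially well by equilibria at positive temperature. We give a short proof that uses no locality estimates. The grand potential is written as the contour integral of a scalar function against a renormalised resolvent trace that does not depend on the temperature. The theorem then follows from a scalar inequality. The exponent improves from $\gap/12$ to any number below $\gap$, the distance from the chemical potential to the spectrum, and in general it cannot exceed $\gap$. We also show that a condition on the unrelaxed defect, implicit in the original proof of the energy estimate, cannot be omitted, and we find its sharp form.
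\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In a tight binding model, the energy of a set of nuclei is a sum over the eigenvalues of a matrix that depends on their positions. At zero Fermi-temperature only the eigenvalues below the chemical potential contribute. Computations often smooth this cut-off by using a small positive temperature, and one would like to know how far this moves the relaxed nuclei. For a defect in an infinite crystal the question requires some care: the total energy is infinite, and the nuclei relax at all distances from the defect.

A variational framework for such relaxation problems was developed by Ehrlacher, Ortner and Shapeev \cite{EOS}, and extended to interactions of infinite range by Chen, Nazar and Ortner \cite{CNO}. It applies to tight binding because the energy splits into exponentially localised site energies. This locality was proved at positive temperature in \cite{CO,CLO}, for insulators down to zero temperature in \cite{OTC}, and for self-consistent models in \cite{Thomas}.

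On this basis, Ortner and Thomas \cite[Theorem~2.3]{OT} showed that every strongly stable equilibrium at zero temperature is the limit of equilibria at inverse temperature $\beta$, with error $O(e^{-\gap\beta/12})$. Here $\gap$ is the distance from the chemical potential to the spectrum of the relaxed Hamiltonian. Theirs is the only proof we know of. It takes the construction of the energy functional from \cite{CNO,OTC}, and uses Combes--Thomas estimates to prove that the site energies and their derivatives converge. It then truncates the equilibrium and the test function at two different radii, and estimates the core and far-field lattice sums separately.

The present paper gives a self-contained proof that needs none of these steps.

\subsection*{Summary of Results}

\subsubsection*{Zero Temperature Limit}
Theorem~\ref{thm:main} gives the rate $e^{-\kappa\beta}$ for every $\kappa<\gap$, in the setting of \cite{OT}. The energies converge at the same rate, up to an explicit term coming from the eigenvalues of the \emph{unrelaxed} defect near the chemical potential. This term vanishes under a condition used implicitly in \cite{OT}, but it cannot be dropped in general (Remark~\ref{rem:comparison}).

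\subsubsection*{A Trace Formula}
For a displacement $u$ of finite energy, Taylor expansion of the matrix entries about the perfect crystal gives
\[
    \Ham(u)=\Ham^\rf+\Lin u+Q(u).
\]
The linear part $\Lin u$ is Hilbert--Schmidt. The remainder $Q(u)$, which includes the defect core, is trace class. A product of two Hilbert--Schmidt operators is trace class, so the only term in the expansion of the resolvent difference that may fail to have a trace is the one linear in $\Lin u$. That term does not contribute to the energy, because there are no forces in the perfect crystal. Discarding it, we obtain
\[
    \G^\beta(u)=\frac1{2\pi i}\oint_\Con\g^\beta(z)\,\Phi_z(u)\dd z+\text{constant},
\]
where $\g^\beta$ is a scalar function and $\Phi_z$ is a $C^2$ functional independent of $\beta$. This one formula constructs the energy functional, proves its regularity, and gives the consistency, stability and energy estimates together.

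\subsubsection*{Sources of the Argument}
Contour integrals are a standard tool for tight binding models \cite{CO,CLO}. Hilbert--Schmidt bounds for differences of Hamiltonians, and the padding of Hamiltonians by zeros, already appear in \cite{OTC,OT}. Renormalisation by subtracting a first variation comes from \cite{EOS}. Braun, Duong and Ortner \cite{BDO} apply it, site by site and with locality estimates, to the vibrational entropy of a defect. The observation that second order remainders of Hilbert--Schmidt perturbations are trace class is due to Koplienko \cite{Koplienko}; see also \cite{GPS}. Canc\`es, Deleurence and Lewin \cite{CDL} use trace ideals to define the energy of a defect with fixed nuclei. Our contribution is to combine these ideas so that the renormalisation is done once, for the resolvent, before the temperature enters.

\subsection*{Notation}
The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{\mathrm F}$ and $\|\cdot\|_1$. We use the standard inequalities \cite{Simon}
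\begin{equation}\label{eq:ideals}
\begin{gathered}
    \|X\|\leq\|X\|_{\mathrm F}\leq\|X\|_1,\qquad
    |\Tr X|\leq\|X\|_1\leq\textstyle\sum_{i,j}|X_{ij}|,\\
    \|XYZ\|_1\leq\|X\|\,\|Y\|_1\|Z\|,\qquad
    \|XYZ\|_1\leq\|X\|_{\mathrm F}\|Y\|\,\|Z\|_{\mathrm F},
\end{gathered}
\end{equation}
and the fact that the diagonal of a trace class matrix sums absolutely to its trace. The spectrum and essential spectrum are $\sigma$ and $\sigma_{\mathrm{ess}}$. Weyl's theorem states that two bounded self-adjoint operators with compact difference have the same essential spectrum. Fr\'echet derivatives with respect to the displacement are written $\delta$ and $\delta^2$. Constants $c,C>0$ never depend on $\beta$. Numbered references to \cite{OT} are to the arXiv version.

\section{Results}
\label{sec:results}

We first recall the model of \cite{OT}.

\subsection{Point Defect Reference Configurations}
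The perfect crystal $\Lambda^\rf$ and the defective crystal $\Lambda$ are subsets of $\mathbb R^d$, $d\geq1$.
\begin{itemize}
\item[\as{P}] $\Lambda^\rf=\Gamma+\mathsf A\mathbb Z^d$, with $\Gamma$ finite and non-empty and $\mathsf A$ invertible. The symmetric difference $\Lambda\triangle\Lambda^\rf$ is finite.
\end{itemize}
For a displacement $u\colon\Lambda\to\mathbb R^d$, write $u_{\ell k}\coloneqq u(\ell)-u(k)$. Fix $\Upsilon>0$ and set
\[
    \en{Du}^2\coloneqq\sum_{\ell,k\in\Lambda}e^{-2\Upsilon|\ell-k|}|u_{\ell k}|^2.
\]
The displacements for which this is finite form, modulo constants, a Hilbert space $\W(\Lambda)$. Those that are constant outside a finite set form the subspace $\Wc(\Lambda)$. Collisions of nuclei are excluded by the following condition on $u$.
\begin{itemize}
\item[\as{L}] For some $\mathfrak m>0$ and all $\ell,k\in\Lambda$, we have $|\ell-k+u_{\ell k}|\geq\mathfrak m|\ell-k|$.
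\end{itemize}

\subsection{Linear Tight Binding Hamiltonian}
Each atom carries $N_{\mathrm b}$ orbitals. The Hamiltonians of the two crystals have the $N_{\mathrm b}\times N_{\mathrm b}$ blocks
\[
    [\Ham(u)]_{\ell k}\coloneqq h_{\ell k}(\ell-k+u_{\ell k})\quad(\ell,k\in\Lambda),\qquad
    [\Ham^\rf]_{\ell k}\coloneqq h_{\ell k}(\ell-k)\quad(\ell,k\in\Lambda^\rf).
\]
\begin{itemize}
\item[\as{TB}] The functions $h_{\ell k}\in C^3(\mathbb R^d;\mathbb R^{N_{\mathrm b}\times N_{\mathrm b}})$ satisfy $h_{\ell k}(\xi)=h_{k\ell}(-\xi)^T$ and
\[
    |\nabla^jh_{\ell k}(\xi)|\leq h_0e^{-\gamma_0|\xi|}\qquad(0\leq j\leq3),
\]
with $h_0,\gamma_0>0$ independent of $\ell,k$. For $\ell,k\in\Lambda^\rf$, the function $h_{\ell k}$ depends only on the classes of $\ell$ and $k$ modulo $\mathsf A\mathbb Z^d$.
\item[\as{GAP}] The chemical potential $\mu$ lies in a gap of $\sigma(\Ham^\rf)$.
\end{itemize}

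\subsection{Grand Potential Difference Functional}
At inverse Fermi-temperature $\beta\in(0,\infty]$, an electronic level $\lambda\in\mathbb R$ has grand potential
\[
    \g^\beta(\lambda)\coloneqq-\frac2\beta\log\big(1+e^{-\beta(\lambda-\mu)}\big)\quad(\beta<\infty),\qquad
    \g^\infty(\lambda)\coloneqq2\min\{\lambda-\mu,0\}.
\]
The energy of site $\ell$ is the trace of the diagonal block $[\g^\beta(\Ham(u))]_{\ell\ell}$. Let
\[
    \Adm(\Lambda)\coloneqq\{u\in\W(\Lambda)\colon u\text{ satisfies \as{L} and }\mu\notin\sigma(\Ham(u))\}.
\]
For $u\in\Adm(\Lambda)\cap\Wc(\Lambda)$, define
\begin{equation}\label{eq:G}
    \G^\beta(u)\coloneqq\sum_{\ell\in\Lambda}\Tr\big[\g^\beta(\Ham(u))-\g^\beta(\Ham(0))\big]_{\ell\ell}.
\end{equation}
As in \cite{CNO}, on which \cite{OT} relies for this point, $\G^\beta$ is extended to $\Adm(\Lambda)$ by continuity. We write $\G^\beta_\rf$ for the same functional with $\Lambda^\rf$ in place of $\Lambda$. The perfect crystal is assumed to be in equilibrium, as in \cite[\S2.4.3]{OT}.
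\begin{itemize}
\item[\as{EQ}] $\frac{\mathrm d}{\mathrm dt}\G^\beta_\rf(tv)\big|_{t=0}=0$ for all $v\in\Wc(\Lambda^\rf)$ and $\beta\in(0,\infty]$.
\end{itemize}
Stability of the perfect crystal is also assumed there, but we will not use it.

We do not take the construction of $\G^\beta$ for granted. Proposition~\ref{prop:trace} shows that \eqref{eq:G} converges absolutely, that $\Adm(\Lambda)$ is open, and that the continuous extension exists, is unique and is $C^2$. The geometry relaxation problem is to find a local minimiser
\begin{equation}\label{eq:problem}\tag{$\mathrm{GCE}^\beta$}
    \ubar\in\argmin\{\G^\beta(u)\colon u\in\Adm(\Lambda)\}.
\end{equation}
A solution is \emph{strongly stable} if, for some $c_0>0$,
\begin{equation}\label{eq:stable}
    \langle\delta^2\G^\beta(\ubar)v,v\rangle\geq c_0\en{Dv}^2\qquad\text{for all }v\in\W(\Lambda).
\end{equation}

\subsection{Main Result}

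\begin{theorem}[Strong Zero Temperature Limit]\label{thm:main}
Assume \as{P}, \as{TB}, \as{GAP} and \as{EQ}. Let $\ubar$ be a strongly stable solution of $(\mathrm{GCE}^\infty)$, and let
\[
    0<\kappa<\gap\coloneqq\dist\big(\mu,\sigma(\Ham(\ubar))\big).
\]
For all large $\beta$, problem \eqref{eq:problem} has exactly one solution $\ubar_\beta$ in a fixed neighbourhood of $\ubar$. It is strongly stable, and
\begin{equation}\label{eq:main}
    \en{D\ubar_\beta-D\ubar}\leq Ce^{-\kappa\beta},\qquad
    \big|\G^\beta(\ubar_\beta)-\G^\infty(\ubar)-s_\beta\big|\leq Ce^{-\kappa\beta}.
\end{equation}
Here
\[
    s_\beta\coloneqq\frac2\beta\sum_j\log\big(1+e^{-\beta|\lambda_j-\mu|}\big),
\]
where the $\lambda_j$ are the finitely many eigenvalues of $\Ham(0)$ in $(\mu-\kappa,\mu+\kappa)$, counted with multiplicity. In particular, the estimate
\begin{equation}\label{eq:energy}
    \big|\G^\beta(\ubar_\beta)-\G^\infty(\ubar)\big|\leq Ce^{-\kappa\beta}
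\end{equation}
holds if and only if $\dist(\mu,\sigma(\Ham(0)))\geq\kappa$.
\end{theorem}

\begin{remark}[Comparison with the Original Statement]\label{rem:comparison}
Theorem~2.3 of \cite{OT} consists of the first estimate in \eqref{eq:main} and of \eqref{eq:energy}, both with $\kappa=\gap/12$. Its statement has no condition on $\Ham(0)$. However, the last step of its proof \cite[\S5.2.1]{OT} represents $\g^\beta(\Ham(0))$ by an integral over the contours chosen for $\ubar$. This presupposes that those contours enclose $\sigma(\Ham(0))$, which implies $\dist(\mu,\sigma(\Ham(0)))\geq\gap/12$.

Theorem~\ref{thm:main} therefore gives the original displacement estimate in all cases, and the original energy estimate in every case in which it is true. Appendix~\ref{app:examples} contains a model satisfying all the hypotheses of \cite{OT} in which the energy error is of order $1/\beta$. The term $s_\beta$ only reflects the choice of $u=0$ as the zero of energy in \eqref{eq:G}, and has no effect on the forces.
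\end{remark}

\begin{remark}[Convergence Rates]\label{rem:rates}
A heuristic calculation in \cite[Remark~2]{OT} suggests that the exponent is at most a multiple of $\gap$. The second example in Appendix~\ref{app:examples} has $\en{D\ubar_\beta-D\ubar}\geq ce^{-\gap\beta}$. Hence no $\kappa>\gap$ can be allowed in Theorem~\ref{thm:main}.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

The zero temperature limit for a point defect follows from two facts: a displacement of finite energy perturbs the Hamiltonian by a Hilbert--Schmidt operator, and the perfect crystal is in equilibrium. The spectral gap is used only to bound resolvents in operator norm. Their off-diagonal decay plays no part.

We have treated the strong zero temperature limit in the grand canonical ensemble. The results of \cite{OT} on weak limits, the canonical ensemble and the thermodynamic limit are not revisited here. Our argument also gives no spatial decay rates for the equilibria, for which locality remains the natural tool \cite{CNO}.

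\section{Proofs}
\label{sec:proofs}

We take $\mu=0$ throughout. This loses no generality, since subtracting $\mu e^{-|\xi|^2}\mathrm{Id}$ from each $h_{\ell\ell}(\xi)$ preserves \as{TB} and shifts every Hamiltonian by $-\mu$.

To compare the two crystals we work on $\Lambda^*\coloneqq\Lambda\cup\Lambda^\rf$. Fix a site $\ell_0\in\Lambda\cap\Lambda^\rf$, and extend each displacement $u$ to $\Lambda^*$ by the value $u(\ell_0)$. Extend the Hamiltonians to $\Lambda^*$ by finitely many zero rows and columns, and call the results $\Hamt(u)$ and $\Hamt^\rf$.

\subsection{Preliminaries}

\subsubsection{Displacements of Finite Energy}
The following facts are well known for Bravais lattices \cite{EOS,CNO}. We include a proof that covers \as{P}.

\begin{lemma}\label{lem:space}
For $u\in\W(\Lambda)$ and $\gamma>0$,
\begin{equation}\label{eq:differences}
    |u_{\ell k}|^2\leq C|\ell-k|\,\en{Du}^2\quad(\ell,k\in\Lambda^*),\qquad
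    \sum_{\ell,k\in\Lambda^*}e^{-\gamma|\ell-k|}|u_{\ell k}|^2\leq C_\gamma\en{Du}^2.
\end{equation}
Moreover, $\Wc(\Lambda)$ is dense in $\W(\Lambda)$.
\end{lemma}

\begin{proof}
The sites of $\Lambda^*$ are uniformly separated, and every point of $\mathbb R^d$ is within some fixed distance $r$ of a site. Put $w(m)\coloneqq\sum_{|n-m|\leq2r+1}|u_{mn}|^2$ for $m\in\Lambda^*$. Then $\sum_mw(m)\leq C\en{Du}^2$. Indeed, only finitely many terms involve a site outside $\Lambda$, and each of them compares $u$ at two fixed sites of $\Lambda$.

For $\ell\neq k$, divide the segment from $\ell$ to $k$ into $\lceil|\ell-k|\rceil$ equal pieces, move each division point to a nearest site, and erase loops. This gives a path from $\ell$ to $k$ with at most $C|\ell-k|$ steps, each of length at most $2r+1$. By the Cauchy--Schwarz inequality,
\[
    |u_{\ell k}|^2\leq C|\ell-k|\sum_{|m-\ell|\leq C|\ell-k|}w(m),
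\]
which gives the first bound. On the range of this sum, $|\ell-k|e^{-\gamma|\ell-k|}\leq Ce^{-c|\ell-k|-c|m-\ell|}$. Summing over $k$, then $\ell$, then $m$ gives the second bound.

For density, first let $u\in\W(\Lambda^\rf)$ be orthogonal to $\Wc(\Lambda^\rf)$. Then so is $v\coloneqq u(\cdot+a)-u$, for each $a\in\mathsf A\mathbb Z^d$. But $v\in\ell^2$ and $\en{D\cdot}\leq C\|\cdot\|_{\ell^2}$, so $v$ is also a limit of finitely supported functions. Thus $v$ is constant, and hence zero. So $u$ is periodic and has finite energy, which forces it to be constant. This proves density for $\Lambda^\rf$.

Given $u\in\W(\Lambda)$, approximate $u|_{\Lambda^\rf}$ by $u_n\in\Wc(\Lambda^\rf)$ with $u_n(\ell_0)=u(\ell_0)$, and set $u_n\coloneqq u$ on $\Lambda\setminus\Lambda^\rf$. Applying \eqref{eq:differences} to $u-u_n$, with the roles of $\Lambda$ and $\Lambda^\rf$ exchanged, shows that $u_n\to u$ in $\W(\Lambda)$.
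\end{proof}

\subsubsection{Decomposition of the Hamiltonian}
For $u\in\W(\Lambda)$, let $\Lin u$ be the matrix on $\Lambda^*$ with blocks
\[
    [\Lin u]_{\ell k}\coloneqq\nabla h_{\ell k}(\ell-k)\cdot u_{\ell k}\quad\text{for }\ell,k\in\Lambda^\rf,
\]
and zero blocks otherwise. Define $V(u)$ and $Q(u)$ by
\[
    V(u)\coloneqq\Hamt(u)-\Hamt^\rf=\Lin u+Q(u).
\]

\begin{lemma}\label{lem:ham}
\leavevmode
\begin{itemize}
\item[(i)] $\Lin$ is a bounded linear map from $\W(\Lambda)$ to the Hilbert--Schmidt operators. If $u\in\Wc(\Lambda)$, then $\Lin u$ is trace class.
\item[(ii)] $Q$ is a $C^2$ map from $\W(\Lambda)$ to the trace class, and $Q$, $\delta Q$, $\delta^2Q$ are bounded on bounded sets. If $\Lambda=\Lambda^\rf$, then $Q(0)=0$ and $\delta Q(0)=0$.
\item[(iii)] For every $u\in\W(\Lambda)$, the operator $\Ham(u)$ is bounded and self-adjoint, and $\sigma_{\mathrm{ess}}(\Ham(u))=\sigma(\Ham^\rf)$.
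\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i).} The first claim follows from \as{TB} and \eqref{eq:differences}. If $u\in\Wc(\Lambda)$, then $u_{\ell k}$ is bounded, and vanishes unless $\ell$ or $k$ lies in a finite set. The entries of $\Lin u$ are therefore summable.

\textit{(ii).} We have $[Q(u)]_{\ell k}=q_{\ell k}(u_{\ell k})$, where
\[
    q_{\ell k}(\xi)\coloneqq\mathbf 1_{\{\ell,k\in\Lambda\}}\,h_{\ell k}(\ell-k+\xi)
    -\mathbf 1_{\{\ell,k\in\Lambda^\rf\}}\big(h_{\ell k}(\ell-k)+\nabla h_{\ell k}(\ell-k)\cdot\xi\big).
\]
Let $\omega_{\ell k}\coloneqq e^{-\gamma_0|\ell-k|/2}$. Let $\chi_{\ell k}\coloneqq1$ if $\ell$ or $k$ lies in the finite set $\Lambda\triangle\Lambda^\rf$, and $\chi_{\ell k}\coloneqq0$ otherwise. Then
\[
    |q_{\ell k}(0)|+|\nabla q_{\ell k}(0)|\leq C\omega_{\ell k}\chi_{\ell k},\qquad\sum_{\ell,k}\omega_{\ell k}\chi_{\ell k}<\infty.
\]
Let $u$ range over a bounded set. By \eqref{eq:differences}, $|u_{\ell k}|\leq\frac12|\ell-k|+C$. Hence \as{TB} gives $|\nabla^jq_{\ell k}(tu_{\ell k})|\leq C\omega_{\ell k}$ for $j=2,3$ and $t\in[0,1]$. By Taylor's theorem,
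\[
    |\nabla^jq_{\ell k}(u_{\ell k})|\leq C\omega_{\ell k}\big(\chi_{\ell k}+|u_{\ell k}|\big)^{2-j}\qquad(j=0,1,2).
\]
The Cauchy--Schwarz inequality and \eqref{eq:differences} now yield
\[
    \sum_{\ell,k}|\nabla^jq_{\ell k}(u_{\ell k})|\,|v^1_{\ell k}|\cdots|v^j_{\ell k}|\leq C\en{Dv^1}\cdots\en{Dv^j}\qquad(0\leq j\leq3).
\]
For $j=3$, one factor is first estimated by the pointwise bound in \eqref{eq:differences}.

By \eqref{eq:ideals}, the blockwise derivatives of $Q$ of orders $0$ to $3$ are thus bounded in trace norm, uniformly on bounded sets. Taylor's theorem, applied to each block and summed, shows that those of orders $1$ and $2$ are Fr\'echet derivatives and that $\delta^2Q$ is locally Lipschitz. If $\Lambda=\Lambda^\rf$, then $\chi=0$, which gives the last claim.

\textit{(iii).} The symmetric matrix $\Ham^\rf$ has uniformly summable rows, so it is bounded and self-adjoint. It has no eigenvalue of finite multiplicity, because the lattice translates of an eigenvector are eigenvectors of the same norm that tend weakly to zero. So its spectrum is all essential. Padding by zeros does not change the essential spectrum, and $V(u)$ is symmetric and compact by (i) and (ii). The claim follows from Weyl's theorem.
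\end{proof}

\subsubsection{Resolvent Calculus}
\label{sec:resolvent}
Fix any $\ubar\in\Adm(\Lambda)$ and $0<\kappa<\gap=\dist(0,\sigma(\Ham(\ubar)))$. By Lemma~\ref{lem:ham}(iii),
\[
    \sigma_{\mathrm{ess}}(\Ham(0))=\sigma(\Ham^\rf)\subset\sigma(\Ham(\ubar)),
\]
so the spectrum of $\Ham(0)$ in $(-\gap,\gap)$ is discrete. In particular there are finitely many eigenvalues $\lambda_j$ in $(-\kappa,\kappa)$, with orthonormal eigenvectors $\psi_j$. We may assume that $\pm\kappa\notin\sigma(\Ham(0))$. Otherwise we increase $\kappa$ slightly, which changes $s_\beta$ by $O(e^{-\kappa\beta})$ and so does not affect \eqref{eq:main}.

Choose $K>\max\{\|\Ham(\ubar)\|,\|\Ham(0)\|\}$. Let $\Con$ consist of the two positively oriented circles with diameters $[-K,-\kappa]$ and $[\kappa,K]$. It encloses $\sigma(\Ham(\ubar))$, $\sigma(\Ham^\rf)$, and all of $\sigma(\Ham(0))$ except the $\lambda_j$. It does not enclose the eigenvalue $0$ created by padding.

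For real $\lambda$, the definitions give
\begin{equation}\label{eq:scalar}
    \g^\beta(\lambda)-\g^\infty(\lambda)=-\frac2\beta\log\big(1+e^{-\beta|\lambda|}\big).
\end{equation}
Replacing $|\lambda|$ by $\pm z$, here and in $\g^\infty(\lambda)=\lambda-|\lambda|$, extends $\g^\infty$ and $\g^\beta$ holomorphically to the half-planes $\pm\operatorname{Re}z>0$. Since $|\log(1+\zeta)|\leq|\zeta|/(1-|\zeta|)$ for $|\zeta|<1$, we obtain
\begin{equation}\label{eq:scalar_bound}
    \max_{z\in\Con}|\g^\beta(z)-\g^\infty(z)|\leq\frac{2}{\beta(e^{\kappa\beta}-1)}\leq Ce^{-\kappa\beta}\qquad(\beta\geq1).
\end{equation}

Let $B\subset\W(\Lambda)$ be a small open ball about $\ubar$. By \eqref{eq:differences} and the uniform separation of the sites, \as{L} holds on $B$. By Lemma~\ref{lem:ham}, $\Ham(u)$ is norm continuous in $u$, so for $u\in B$ its spectrum stays in a fixed compact set inside $\Con$. Thus $B\subset\Adm(\Lambda)$, and the resolvents
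\[
    \Res_z(u)\coloneqq\big(z-\Hamt(u)\big)^{-1},\qquad\Res_z^\rf\coloneqq\big(z-\Hamt^\rf\big)^{-1}
\]
are bounded uniformly for $z\in\Con$ and $u\in B\cup\{0\}$. Two applications of the resolvent identity give
\begin{equation}\label{eq:expansion}
\begin{gathered}
    \Res_z(u)=\Res_z^\rf+\Res_z^\rf(\Lin u)\Res_z^\rf+T_z(u),\\
    \text{where}\quad T_z(u)\coloneqq\Res_z^\rf\big[Q(u)+V(u)\Res_z(u)V(u)\big]\Res_z^\rf.
\end{gathered}
\end{equation}
This identity is exact and does not require $V(u)$ to be small. By Lemma~\ref{lem:ham} and \eqref{eq:ideals}, $T_z(u)$ is trace class, so we may define
\[
    \Phi_z(u)\coloneqq\Tr T_z(u)-\Tr T_z(0).
\]

\begin{prop}[Trace Formula]\label{prop:trace}
The functions $\Phi_z(u)$, $\delta\Phi_z(u)$ and $\delta^2\Phi_z(u)$ exist and are continuous and bounded on $\Con\times B$. For $\beta\in(0,\infty]$ and $u\in B\cap\Wc(\Lambda)$, the series \eqref{eq:G} converges absolutely and
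\begin{equation}\label{eq:trace}
    \G^\beta(u)=\frac1{2\pi i}\oint_\Con\g^\beta(z)\,\Phi_z(u)\dd z-\sum_j\g^\beta(\lambda_j).
\end{equation}
Consequently, $\G^\beta$ has a unique continuous extension to the open set $\Adm(\Lambda)$. The extension is $C^2$ and satisfies \eqref{eq:trace} on all of $B$.
\end{prop}

\begin{proof}
\textit{Step 1: Regularity.}
By Lemma~\ref{lem:ham}, $Q$ is $C^2$ in trace norm and $V$ is $C^2$ in Hilbert--Schmidt norm, with bounded derivatives on $B$. Inversion is smooth, so $(z,u)\mapsto\Res_z(u)$ is $C^2$ in operator norm. Its first two derivatives in $u$ are bounded, because $\delta\Res_z(u)=\Res_z(u)\,\delta V(u)\,\Res_z(u)$. The first claim follows from the product rule and \eqref{eq:ideals}.

\textit{Step 2: The linear term.}
Let $u\in\Wc(\Lambda)$ and $v\coloneqq u|_{\Lambda^\rf}$. Apply Lemma~\ref{lem:ham} to the perfect crystal. As $t\to0$, the displacement $tv$ changes $\Hamt^\rf$ by $t\Lin u+O(t^2)$ in trace norm. It therefore changes the resolvent by $t\Res_z^\rf(\Lin u)\Res_z^\rf+O(t^2)$ in trace norm, uniformly on $\Con$. For small $t$ the spectrum of the displaced perfect crystal stays inside $\Con$, so Cauchy's formula and \as{EQ} give
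\begin{equation}\label{eq:linear}
    \frac1{2\pi i}\oint_\Con\g^\beta(z)\Tr\big[\Res_z^\rf(\Lin u)\Res_z^\rf\big]\dd z
    =\frac{\mathrm d}{\mathrm dt}\G^\beta_\rf(tv)\Big|_{t=0}=0.
\end{equation}

\textit{Step 3: The formula.}
Let $u\in B\cap\Wc(\Lambda)$. By Cauchy's formula and the choice of $\Con$, the matrix $\g^\beta(\Ham(u))-\g^\beta(\Ham(0))$, padded by zeros, equals
\[
    \frac1{2\pi i}\oint_\Con\g^\beta(z)\big[\Res_z(u)-\Res_z(0)\big]\dd z-\sum_j\g^\beta(\lambda_j)\,\psi_j\otimes\psi_j.
\]
By \eqref{eq:expansion}, the bracket is $\Res_z^\rf(\Lin u)\Res_z^\rf+T_z(u)-T_z(0)$. Each of these terms is trace class and continuous in $z$ in trace norm. Hence \eqref{eq:G} converges absolutely, and taking the trace and using \eqref{eq:linear} gives \eqref{eq:trace}.

The right-hand side of \eqref{eq:trace} is $C^2$ on $B$ by Step~1. By the density statement in Lemma~\ref{lem:space}, it is the only continuous extension of $\G^\beta$ to $B$, and the extensions to overlapping balls agree. Since $\ubar\in\Adm(\Lambda)$ was arbitrary, the last claim follows.
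\end{proof}

\subsection{Zero Temperature Limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \S\ref{sec:resolvent} to the given solution $\ubar$. By \eqref{eq:trace} and \eqref{eq:scalar},
\[
    \G^\beta(u)-\G^\infty(u)-s_\beta=\frac1{2\pi i}\oint_\Con\big(\g^\beta(z)-\g^\infty(z)\big)\Phi_z(u)\dd z\qquad(u\in B).
\]
Differentiating under the integral and using \eqref{eq:scalar_bound}, we obtain
\begin{equation}\label{eq:C2}
    \sup_{u\in B}\big\|\delta^j\big(\G^\beta-\G^\infty-s_\beta\big)(u)\big\|\leq Ce^{-\kappa\beta}\qquad(j=0,1,2).
\end{equation}

By \eqref{eq:stable} and the continuity of $\delta^2\G^\infty$, there is a closed ball $B'\subset B$ about $\ubar$ on which $\delta^2\G^\infty\geq\frac34c_0$. By \eqref{eq:C2}, $\delta^2\G^\beta\geq\frac12c_0$ on $B'$ for all large $\beta$. So $\G^\beta$ is continuous and strictly convex on a closed ball of a Hilbert space, and has a unique minimiser $\ubar_\beta$ there.

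Set $\rho\coloneqq\en{D\ubar_\beta-D\ubar}$. Since $\delta\G^\infty(\ubar)=0$, \eqref{eq:C2} gives $\|\delta\G^\beta(\ubar)\|\leq Ce^{-\kappa\beta}$. By Taylor's theorem,
\begin{equation}\label{eq:convex}
    0\geq\G^\beta(\ubar_\beta)-\G^\beta(\ubar)\geq-Ce^{-\kappa\beta}\rho+\tfrac14c_0\rho^2.
\end{equation}
Hence $\rho\leq Ce^{-\kappa\beta}$, which is the first estimate in \eqref{eq:main}. For large $\beta$, the point $\ubar_\beta$ is therefore interior to $B'$, so it is a strongly stable solution of \eqref{eq:problem}. By strict convexity it is the only solution in $B'$.

It also follows from \eqref{eq:convex} that $|\G^\beta(\ubar_\beta)-\G^\beta(\ubar)|\leq Ce^{-2\kappa\beta}$. Together with \eqref{eq:C2} for $j=0$, this gives the second estimate in \eqref{eq:main}.

Finally, let $\gap_0\coloneqq\dist(0,\sigma(\Ham(0)))$. If $\gap_0\geq\kappa$, then $s_\beta=0$ and \eqref{eq:energy} holds. If $\gap_0<\kappa$, then $s_\beta\geq\beta^{-1}e^{-\gap_0\beta}$, and \eqref{eq:main} shows that \eqref{eq:energy} fails.
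\end{proof}

\appendix

\section{Two Examples}
\label{app:examples}

These examples justify Remarks~\ref{rem:comparison} and~\ref{rem:rates}. They are not used in the proof of Theorem~\ref{thm:main}.

\subsection*{The Energy Error Can Be of Order \texorpdfstring{$1/\beta$}{1/beta}}
Let $\Lambda^\rf=\mathbb Z$, $\Lambda=(\mathbb Z\setminus\{0\})\cup\{\frac12\}$, $N_{\mathrm b}=2$ and $\mu=0$. Choose a smooth function $\tau$ supported in $(\frac34,\frac54)$, with $\tau(1)=1$, $\tau'(1)=0$ and $\tau''(1)<0$. For all $\ell,k$, set
\[
    h_{\ell k}(\xi)\coloneqq\begin{pmatrix}0&\tau(\xi)\\\tau(-\xi)&0\end{pmatrix}.
\]
Let $\ubar$ move the atom at $\frac12$ to the origin and fix all other atoms.

For $u$ near $\ubar$, and for $u=0$, the Hamiltonian is a direct sum of $2\times2$ blocks, one for each bond between consecutive atoms. The same holds for small displacements of the perfect crystal. A bond of length $b$ has eigenvalues $\pm\tau(b)$ and energy $\phi_\beta(\tau(b))$, where
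\[
    \phi_\beta(x)\coloneqq\g^\beta(x)+\g^\beta(-x)=-\frac4\beta\log\Big(2\cosh\frac{\beta x}2\Big),\qquad\phi_\infty(x)=-2|x|.
\]
Since $\phi_\beta'(1)<0$, the bond energy has a non-degenerate minimum at $b=1$ for every $\beta\in(0,\infty]$. By the Cauchy--Schwarz inequality, differences between consecutive atoms control $\en{D\cdot}$. So the perfect crystal is a stable equilibrium with spectrum $\{\pm1\}$, and $\ubar_\beta=\ubar$ is a strongly stable solution at every temperature, with $\gap=1$.

At $u=0$, two bonds have $\tau(b)=0$ and the others have length $1$. Therefore $\G^\beta(\ubar)=2(\phi_\beta(1)-\phi_\beta(0))$, and
\[
    \G^\beta(\ubar_\beta)-\G^\infty(\ubar)=\frac8\beta\log\frac2{1+e^{-\beta}}\sim\frac{8\log2}\beta.
\]
The leading term is $s_\beta$, since the kernel of $\Ham(0)$ has dimension four.

\subsection*{The Exponent Cannot Exceed \texorpdfstring{$\gap$}{d}}
Take the direct sum of two copies of this Hamiltonian, so that $N_{\mathrm b}=4$. For the pair of sites $\{\frac12,1\}$ only, replace $\tau(\xi)$ by $\frac12\xi\,\tau(\xi)$ in the first copy and by $(2-\frac12\xi)\tau(\xi)$ in the second. These functions add up to $2\tau$, so near $\ubar$ the functional $\G^\infty$ is twice that of the first example. Thus $\ubar$ is still a strongly stable solution at zero temperature, and now $\gap=\frac12$.

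At $b=1$, the derivative of the energy of the modified bond is
\[
    \tfrac12\phi_\beta'(\tfrac12)-\tfrac12\phi_\beta'(\tfrac32)=\tanh\tfrac{3\beta}4-\tanh\tfrac\beta4\sim2e^{-\gap\beta}.
\]
For every other bond this derivative vanishes. Hence $\|\delta\G^\beta(\ubar)\|\geq ce^{-\gap\beta}$ for large $\beta$. We have $\delta\G^\beta(\ubar_\beta)=0$, and by \eqref{eq:C2} the second derivatives $\delta^2\G^\beta$ are bounded near $\ubar$ uniformly in $\beta\geq1$. It follows that $\en{D\ubar_\beta-D\ubar}\geq ce^{-\gap\beta}$.

\end{document}
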